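\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{{\left\vert#1\right\vert}}
\newcommand{\ideal}[1]{{\left\langle#1\right\rangle}}
\newcommand{\set}[1]{{\left\{#1\right\}}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
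\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title[Singular loci of configuration hypersurfaces]{Tree decompositions and the singular loci of configuration hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N20; Secondary 05B35, 13A35, 14B05, 14M12, 81Q30}
\keywords{Configuration, matroid, degeneracy scheme, Dodgson polynomial, multiplicity-free, rational singularity}

\begin{abstract}
The non-smooth locus of a configuration hypersurface is the second degeneracy scheme of a symmetric bilinear form.
We determine its irreducible components and their equations from the decomposition of the underlying matroid along $2$-separations.
Every component is normal and Cohen--Macaulay, with rational or $F$-rational singularities, and all intersections of components are reduced.
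In rank at least $3$, the scheme is integral exactly if the simplified matroid is $3$-connected.
This settles a conjecture of Denham, Schulze and Walther.

We also give the optimal lower bound for the codimension of all higher degeneracy schemes in terms of matroid connectivity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Feynman diagrams and configurations}

The parametric Feynman integral of a graph has a power of the Symanzik polynomial in its denominator.
Much of the difficulty in studying the integral comes from the singularities of this polynomial.
Bloch, Esnault and Kreimer placed it in the following linear algebra framework (see \cite{BEK06}).

A \emph{configuration} is a subspace $W\subseteq\KK^E$, where $\KK$ is a field and $E$ a set of size $n$.
Write $W$ as the row span of an $r\times n$ matrix $A$ of rank $r$.
The columns $A_e$ of $A$ define a matroid $\M$ on $E$, and $W$ is called a \emph{realization} of $\M$.
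The \emph{configuration form} and the \emph{configuration polynomial} are
\[
Q_W=\sum_{e\in E}x_e\cdot A_eA_e^t,\qquad\psi_W=\det Q_W\in\KK[x].
\]
Kirchhoff and Symanzik polynomials arise from graphic matroids and their duals.
For $1\le k\le r$, the minors of size $r-k+1$ of $Q_W$ define the \emph{$k$th degeneracy scheme} $\Delta^k_W\subseteq\KK^E$.
The first one is the \emph{configuration hypersurface} $X_W$.
We abbreviate the second one by $\Delta_W$ and denote its ideal by $M_W$.

\subsection{Earlier work}

Patterson showed that $\Delta_W^k$ is supported on the points of multiplicity at least $k$ of $X_W$ (see \cite[Thm.~4.1]{Pat10}).
Denham, Schulze and Walther proved that $\Delta_W$ is reduced, so it is the non-smooth locus of $X_W$.
For $r\ge2$, they showed further that $\Delta_W$ is Cohen--Macaulay of codimension $3$ if $\M$ is connected, and integral if $\M$ is $3$-connected (see \cite[Main Thm.]{DSW21}).
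They conjectured that $3$-connectedness is equivalent to integrality of both $\Delta_W$ and $\Delta_{W^\perp}$, where $W^\perp$ is the dual configuration (see \cite[Conj.~4.44]{DSW21}).

Later work has concentrated on $X_W$ and its birational models.
For connected $\M$ and $\ch\KK=0$, the hypersurface has rational singularities (see \cite{BW24,BMW24}).
So does Bloch's incidence variety, and there is an explicit resolution of singularities (see \cite{BM26,BDSW26}).
For graphs, the class of the singular locus in the Grothendieck ring was studied in \cite{BSY14}.
We are not aware of general results on normality of $\Delta_W$, or of a classification of its components.

\subsection{Summary of results}

A connected matroid on at least $3$ elements is an iterated $2$-sum along a canonical tree (see \S\ref{tree}).
Each node $v$ of this tree is labeled by a circuit, by a cocircuit, or by a $3$-connected matroid on at least $4$ elements.
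In the last case we call $v$ \emph{rigid}.
Let $m_v$ be the number of elements of the label and $d_v$ the number of adjacent nodes.

The following statement collects Theorems~\ref{codim}, \ref{primes}, \ref{rational} and \ref{lattice} and Corollaries~\ref{normal} and \ref{conj} (see also Remark~\ref{fields}).

\begin{mainthm}
Let $W\subseteq\KK^E$ realize a matroid $\M$ of rank $r\ge2$ over an arbitrary field.
\begin{enumerate}[(a)]
\item Every irreducible component of $\Delta_W$ is a geometrically integral, rational, normal and Cohen--Macaulay variety.
It has rational singularities if $\ch\KK=0$, and it is $F$-rational if $\ch\KK>0$.

\item Every scheme obtained from the irreducible components of $X_W$ and $\Delta_W$ by scheme-theoretic unions and intersections is reduced.
It is Du Bois if $\ch\KK=0$ and $F$-injective if $\ch\KK>0$.
This applies in particular to $\Delta_W$.

\item If $\M$ is connected, then $\Delta_W$ has exactly
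\begin{equation}\label{count}
\abs{\set{v\text{ rigid}}}+\sum_{v\text{ circuit}}\binom{m_v}3+\sum_{v\text{ cocircuit}}\binom{d_v}3
\end{equation}
irreducible components.
Their prime ideals are generated by explicit irreducible factors of the polynomials $A_e^t\adj(Q_W)A_f$.

\item For $r\ge3$, integrality of $\Delta_W$, normality of $\Delta_W$ and $3$-connectedness of the simplification of $\M$ are equivalent.
For $\abs E\ge5$, the matroid $\M$ is $3$-connected if and only if $\Delta_W$ and $\Delta_{W^\perp}$ are both integral.

\item If $\M$ is $s$-connected, then
\[
\codim_{\KK^E}\Delta_W^k\ge\min\set{2k-1,\;k+s-1},\qquad k=1,\dots,r.
\]
\end{enumerate}
\end{mainthm}

Part (d) proves the conjecture of \cite{DSW21} for $\abs E\ge5$.
For $\abs E=4$ it fails for a trivial reason (see Remark~\ref{small}).
The case $k=s=2$ of (e) is the codimension bound of \cite{DSW21}.
For round matroids $Q_W$ is $1$-generic, and the bound $2k-1$ is then due to Eisenbud (see \cite{Eis88}).

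The Main Theorem is sharp in three respects.
The bound in (e) is attained for all $k,s\ge2$ (see Example~\ref{sharp}).
Even for $3$-connected cographic matroids, $\Delta_W$ need not be log canonical or $F$-pure (see Example~\ref{notlc}).
No connectivity hypothesis makes $\Delta_W^3$ reduced, or its singularities rational (see Example~\ref{third}).
We do not determine which $\Delta_W$ are log canonical.

\subsection{Outline of the proof}

For connected $\M$, the ideal $M_W$ is generated by the \emph{Dodgson polynomials} $A_e^t\adj(Q_W)A_f$ with $e\ne f$.
Each of them has degree at most one in every variable and involves neither $x_e$ nor $x_f$.
This suggests compactifying $\Delta_W$ in a product of projective lines, as Ardila and Boocher did for linear spaces (see \cite{AB16}).
Our key observation is that the compactification is \emph{multiplicity-free}:
forgetting any three coordinates is a map of degree one (see Proposition~\ref{compact} and Lemma~\ref{triples}).
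Theorems of Brion and Larson then yield (a).

It follows also that the components partition the set of $3$-subsets of $E$.
A Dodgson identity and matroid intersection decide when two adjacent $3$-subsets belong to the same component.
The answer depends only on $2$-separations, which leads to (c) and (d).
The same rank computation proves (e).
For (b), we degenerate all unions of components simultaneously to Stanley--Reisner schemes.
This technique comes from the theory of Cartwright--Sturmfels ideals and kindred subschemes (see \cite{CDG22,EFL25}).

From \cite{DSW21} we use only the reduction to connected matroids.

\section{Matroids and configuration forms}

In this section, we relate separations of a matroid to minors of its configuration form.

\subsection{Matroid basics}

Our reference is \cite{Oxl11}.
For $S\subseteq E$ and disjoint $I,J\subseteq E$, set
\[
\lambda(S):=\rk S+\rk(E\setminus S)-r,\qquad
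\kappa(I,J):=\min_{I\subseteq S\subseteq E\setminus J}\lambda(S).
\]
A \emph{$j$-separation} is a set $S$ with $\lambda(S)<j\le\min\set{\abs S,\abs{E\setminus S}}$.
The matroid is \emph{$s$-connected} if it has no $j$-separation with $j<s$.
In this case it is \emph{vertically $s$-connected}, by which we mean that
\begin{equation}\label{vertical}
\lambda(S)\ge\min\set{\rk S,\;\rk(E\setminus S),\;s-1}\quad\text{for all }S\subseteq E.
\end{equation}
The \emph{simplification} $\si\M$ is obtained by deleting loops and keeping one element of each parallel class.
The restriction $\M\vert_F$ is realized by the projection $W\vert_F$ of $W$ to $\KK^F$, and the contraction $\M/F$ by $W/F:=W\cap\KK^{E\setminus F}$.
We write $x^F:=\prod_{e\in F}x_e$ and $\partial_e:=\partial/\partial x_e$, and we denote by $A_F$ the submatrix of $A$ with columns $F$.

\subsection{Tree decomposition}\label{tree}

Let $\M$ be connected with $n\ge3$.
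We recall the decomposition of Cunningham and Edmonds (see \cite{CE80} and \cite[\S8.3]{Oxl11}).
There is a unique tree with nodes $v$ labeled by matroids $\M_v$ on $m_v\ge3$ elements such that:
\begin{itemize}
\item $\M$ is the iterated $2$-sum of the $\M_v$ along the edges,
\item each node is a circuit, a cocircuit or rigid, and
\item no two circuits and no two cocircuits are adjacent.
\end{itemize}
We attach each $e\in E$ as a leaf to the node whose label contains it, and call the resulting tree $\T$.
Removing a node $v$ partitions $E$ into $m_v$ sets, the \emph{branches} at $v$.
Exactly $d_v$ of them have more than one element.

The tree displays all $2$-separations:
a set $\emptyset\ne S\subsetneq E$ has $\lambda(S)=1$ if and only if it is one side of an edge of $\T$ or a union of branches at a non-rigid node.
The rank formula for $2$-sums gives
\begin{equation}\label{ranksum}
r=\rk\M_v+\sum_{L\text{ branch at }v}(\rk L-1).
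\end{equation}

\begin{dfn}[Types of triples]
A \emph{triple} is a $3$-subset $T\subseteq E$.
There is a unique node $v$ at which its elements lie in three different branches $L_1,L_2,L_3$.
The \emph{type} of $T$ is $v$ if $v$ is rigid, and $(v,\set{L_1,L_2,L_3})$ otherwise.
In both cases we call $v$ the node of the type.
Two triples are \emph{adjacent} if they share two elements.
\end{dfn}

\begin{lem}[Types of adjacent triples]\label{types}
Adjacent triples $\set{e,f,g}$ and $\set{e,f,h}$ have different types if and only if some $2$-separation separates $e$ from $f$ and also $g$ from $h$.
\end{lem}

\begin{proof}
Suppose that the types differ.
Their nodes lie on the path from $e$ to $f$.
If the nodes differ, then any edge between them gives a $2$-separation as claimed.
Otherwise the common node is non-rigid and $e,f,g,h$ lie in four different branches.
We then take the union of the branches containing $e$ and $g$.

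Conversely, after possibly swapping $e$ and $f$, let a $2$-separation $S$ separate $\set{e,g}$ from $\set{f,h}$.
If an edge of $\T$ separates these pairs, then the two nodes lie on different sides of it.
Otherwise $S$ is a union of branches at a non-rigid node, and neither pair lies in a single branch.
The two triples then determine different sets of branches at this node.
\end{proof}

\subsection{Dodgson polynomials}

Abbreviate $Q:=Q_W$ and $\psi:=\psi_W$.
Consider the symmetric matrix $G:=A^tQ^{-1}A$ over $\KK(x)$, with submatrices $G_{I,J}$, and the \emph{Dodgson polynomials}
\[
\psi^{e,f}:=\psi\cdot G_{ef}=A_e^t\adj(Q)A_f,\qquad e,f\in E.
\]
For graphs, these polynomials and their identities are standard tools (see \cite{BEK06,Bro09}).
By the Cauchy--Binet formula,
\begin{equation}\label{CB}
\psi^{e,f}=\sum_{\substack{U\subseteq E\setminus\set{e,f}\\\abs U=r-1}}\det(A_e\,A_U)\det(A_f\,A_U)\cdot x^U.
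\end{equation}
The $\psi^{e,f}$ generate $M_W$ since the $A_e$ span $\KK^r$.
If $\M$ has no coloops, then each column of $A$ is a linear combination of the others, and hence
\begin{equation}\label{gens}
M_W=\ideal{\psi^{e,f}\mid e\ne f}.
\end{equation}

The next lemma rests on the known link between generic ranks and matroid intersection (see \cite{Lov89}).

\begin{lem}[Ranks of off-diagonal blocks]\label{link}
Let $I,J\subseteq E$ be disjoint.
\begin{enumerate}[(a)]
\item The restriction of the bilinear form $Q$ to $W/I\times W/J$ involves no $x_e$ with $e\in I\cup J$.
Its rank over $\KK(x)$ is $r-\rk I-\rk J+\kappa(I,J)$.
\item We have $\rk G_{I,J}=\kappa(I,J)$.
In particular, if $\M$ is connected, then $\psi^{e,f}\ne0$ for all $e\ne f$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Set $R:=E\setminus(I\cup J)$.
The restricted form has a matrix $A'\diag(x_e)_{e\in R}(A'')^t$, where the columns of $A'$ and $A''$ represent $(\M/I)\vert_R$ and $(\M/J)\vert_R$.
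By the Cauchy--Binet formula, its rank is the maximal size of a common independent set of these two matroids.
By Edmonds' matroid intersection theorem (see \cite{Edm70}), this size equals
\[
\min_{R=R_1\sqcup R_2}\bigl(\rk(I\cup R_1)-\rk I+\rk(J\cup R_2)-\rk J\bigr),
\]
which is the claimed number.

(b) We compute the rank of $\left(\begin{smallmatrix}Q&A_J\\A_I^t&0\end{smallmatrix}\right)$ in two ways.
Eliminating with $Q$ gives $r+\rk G_{I,J}$.
Eliminating with $A_I^t$ and $A_J$ gives $\rk I+\rk J$ plus the rank in (a).
\end{proof}

\begin{lem}[Dodgson identity]\label{dodgson}
Let $\M$ be connected, let $e,f,g,h\in E$ be distinct, and set $p:=\psi^{e,f}$.
Then
\[
\partial_gp\cdot\partial_hp-p\cdot\partial_g\partial_hp
=\psi^2\cdot(G_{ef}G_{gh}-G_{eh}G_{gf})(G_{ef}G_{hg}-G_{eg}G_{hf}).
\]
This polynomial is nonzero if and only if $\set{e,f,g}$ and $\set{e,f,h}$ have the same type.
\end{lem}

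\begin{proof}
From $\partial_g\psi=\psi G_{gg}$ and $\partial_gG_{ij}=-G_{ig}G_{gj}$ we obtain
\begin{equation}\label{deriv}
\partial_gp=\psi\cdot(G_{ef}G_{gg}-G_{eg}G_{gf}).
\end{equation}
Thus $\partial_gp/p=G_{gg}-G_{eg}G_{gf}/G_{ef}$.
Applying $\partial_h$ and multiplying by $-p^2$ yields the identity.
By Lemma~\ref{link}.(b), the right hand side is nonzero exactly if
\[
\kappa(\set{e,g},\set{f,h})=2=\kappa(\set{e,h},\set{f,g}).
\]
The second claim then follows from Lemma~\ref{types}.
\end{proof}

\section{Multilinear subschemes}

In this section, we collect what we need about subschemes of a product of projective lines.
From now on, $\KK$ is algebraically closed (see Remark~\ref{fields}).

\subsection{Square-free degenerations}

For $F\subseteq E$, set $\PP_F:=(\PP^1)^F$ with coordinates $(x_e:y_e)$.
We identify $\KK^E\subseteq\PP_E$ with the chart where all $y_e=1$.
A \emph{multilinear form on $F$} is a nonzero polynomial which is homogeneous of degree one in $(x_e,y_e)$ for each $e\in F$ and involves no other variables.
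Its irreducible factors are multilinear forms on the blocks of a partition of $F$.

\begin{dfn}[Multilinear subschemes]
Let $\emptyset\ne Y\subseteq\PP_E$ be a closed subscheme.
A set $F\subseteq E$ is \emph{independent} for $Y$ if $Y\to\PP_F$ is surjective.
Maximal independent sets are \emph{bases} of $Y$, and minimal dependent sets are \emph{circuits} of $Y$.
We call $Y$ \emph{multilinear} if, for each circuit $C$, it is a subscheme of $V(\phi_C)$ for some multilinear form $\phi_C$ on $C$.
\end{dfn}

For integral $Y$, the independent sets form a matroid, the algebraic matroid of its coordinate functions.

For $c\in\KK^E$, let $\AA_c=\Spec\KK[t]\subseteq\PP_E$ be the chart given by
\[
(x_e:y_e)=(c_et_e+1:t_e),\qquad e\in E.
\]
As $c$ runs through any dense open subset of $\KK^E$, these charts cover $\PP_E$.
In $\AA_c$, a multilinear form $\phi$ on $F$ becomes $\phi(c,1)\cdot t^F$ plus a linear combination of proper divisors of $t^F$.
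We denote by $\tp(p)$ the homogeneous part of highest degree of $p\in\KK[t]$.
For an ideal $I$, we denote by $\tp(I)$ the ideal spanned by all $\tp(p)$ with $p\in I$.

The following lemma is a variant of known results (see \cite{Bri03,CDG22,EFL25}).

\begin{lem}[Degeneration of multilinear subschemes]\label{degen}
Let $Y\subseteq\PP_E$ be multilinear.
\begin{enumerate}[(a)]
\item For each basis $F$, the generic fiber of $Y\to\PP_F$ is a single reduced point with residue field $\KK(\PP_F)$.
\item For general $c$, the ideal $I$ of $Y\cap\AA_c$ satisfies
\[
\tp(I)=\ideal{t^C\mid C\text{ circuit of }Y}.
\]
Moreover, the forms $\phi_C$ define $Y$ as a scheme.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For each $e\notin F$, there is a circuit $C$ with $e\in C\subseteq F\cup\set e$.
Then $\phi_C$ is a nontrivial linear equation for $(x_e:y_e)$ over $\KK(\PP_F)$.
So the generic fiber is a non-empty subscheme of a reduced rational point.

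(b) Choose $c$ such that all $\phi_C(c,1)\ne0$, and scale to make $\tp(\phi_C)=t^C$.
Fix a basis $F$.
The equations in (a) express each $t_e$ with $e\notin F$ as a rational function of degree at most $0$ in the $t_f$ with $f\in F$.
Substituting these functions into any $p\in I$ gives zero.
Every monomial of $p$ which involves some $t_e$ with $e\notin F$ acquires a degree less than $\deg p$.
Therefore $\tp(p)$ has no monomial supported in $F$.
As this holds for all bases $F$, each monomial of $\tp(p)$ is divisible by some $t^C$.

This proves the equality.
By induction on the degree, the $\phi_C$ generate $I$.
The last claim follows by varying $c$.
\end{proof}

\begin{lem}[Consequences of a square-free degeneration]\label{sqfree}
Let $I\subseteq\KK[t]$ be an ideal such that $\tp(I)$ is generated by square-free monomials, and set $R:=\KK[t]/I$.
Then $R$ is reduced, Du Bois if $\ch\KK=0$, and $F$-injective if $\ch\KK>0$.
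If $\KK[t]/\tp(I)$ is Cohen--Macaulay of dimension $d$, then $R$ is Cohen--Macaulay of pure dimension $d$.
\end{lem}

\begin{proof}
Homogenizing $I$ with a variable $u$ gives a graded ring $\tilde R$ in which $u$ is a non-zero-divisor, with $\tilde R/u\tilde R=\KK[t]/\tp(I)$ and $\tilde R_u\cong R[u^{\pm1}]$.
Reducedness and Cohen--Macaulayness pass from $\tilde R/u\tilde R$ to $\tilde R$, and then to $R$.
A graded Cohen--Macaulay ring is pure-dimensional.

For any graded monomial order, $\tp(I)$ is the initial ideal of $I$.
In positive characteristic, a square-free initial ideal implies $F$-injectivity (see \cite[\S4]{KV23}).

In characteristic zero, Stanley--Reisner rings are Du Bois, being of $F$-pure type (see \cite{Sch09}).
A scheme is Du Bois near any Du Bois Cartier divisor (see \cite{KS16}).
So $\Spec\tilde R$ is Du Bois near its vertex, and hence everywhere due to the grading.
Then so is a general fiber of $u$, which is isomorphic to $\Spec R$.
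\end{proof}

\subsection{Multiplicity-free varieties}

An integral closed subscheme $Z\subseteq\PP_E$ is \emph{multiplicity-free} if $Z\to\PP_F$ is birational for each basis $F$ of $Z$.
Equivalently, all Schubert coefficients of $Z$ in the flag variety $\PP_E$ are $0$ or $1$.

\begin{thm}[Brion, Larson]\label{BL}
A multiplicity-free variety $Z\subseteq\PP_E$ is normal and Cohen--Macaulay.
It has rational singularities if $\ch\KK=0$, and it is $F$-rational if $\ch\KK>0$.
\end{thm}

\begin{proof}
See \cite[Thm.~1, Lem.~1, Rem.~3]{Bri03} and \cite[Thm.~1.2]{Lar26}.
\end{proof}

\section{Degeneracy schemes}

In this section, we prove the Main Theorem.

\subsection{Codimension and higher connectivity}

\begin{thm}[Codimension of degeneracy schemes]\label{codim}
If $\M$ is vertically $s$-connected and $1\le k\le r$, then
\[
\codim_{\KK^E}\Delta^k_W\ge\min\set{2k-1,\;k+s-1}.
\]
\end{thm}

\begin{proof}
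Let $z$ be the generic point of a component of $\Delta_W^k$ of codimension $d$.
Then $n-d$ of the coordinates of $z$ are algebraically independent.
Split the remaining $d$ indices into two sets $I$ and $J$ of size at most $\lceil d/2\rceil$.
The form in Lemma~\ref{link}.(a) depends only on the independent coordinates, so it has its generic rank at $z$.
This gives
\[
r-k\ge\rk Q(z)\ge r-\rk I-\rk J+\kappa(I,J).
\]
By \eqref{vertical}, $\kappa(I,J)\ge\min\set{\rk I,\rk J,s-1}$.
Hence
\[
k\le\max\set{\rk J,\;\rk I,\;\rk I+\rk J-s+1}\le\max\set{\lceil d/2\rceil,\;d-s+1}.
\]
This means that $d\ge2k-1$ or $d\ge k+s-1$.
\end{proof}

\subsection{A multiplicity-free compactification}

In this subsection and the next, $\M$ is connected of rank $r\ge2$, and so $n\ge3$.
For $e\ne f$, the polynomial $\psi^{e,f}$ homogenizes to a multilinear form $\bar\psi^{e,f}$ on $E\setminus\set{e,f}$ (see \eqref{CB} and Lemma~\ref{link}.(b)).
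We set
\[
\bar\Delta_W:=V(\bar\psi^{e,f}\mid e\ne f)\subseteq\PP_E.
\]
By \eqref{gens}, $\bar\Delta_W\cap\KK^E=\Delta_W$ as schemes.
Note that $\bar\Delta_W$ can have components outside of $\KK^E$.

\begin{prp}[Compactified degeneracy scheme]\label{compact}
The scheme $\bar\Delta_W$ is multilinear, and its bases are the complements of all triples.
It is reduced and Cohen--Macaulay of pure dimension $n-3$.
\end{prp}

\begin{proof}
Each set $E\setminus\set{e,f}$ is dependent, with multilinear form $\bar\psi^{e,f}$.
For the first claim, it remains to show that $F:=E\setminus T$ is independent for each triple $T=\set{e,f,g}$.

Choose $c\in\KK^E$ such that $\psi(c)\ne0$ and all off-diagonal entries of $H:=G(c)$ are nonzero.
Set $D:=\diag(t_i)_{i\in E}$.
For $x_i=c_i+1/t_i$, we have $Q(x)=Q(c)+AD^{-1}A^t$.
The matrix determinant lemma and the Woodbury identity give
\begin{align*}
\psi(x)&=\psi(c)\cdot\det(D+H)/t^E,\\
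G(x)&=H-H(D+H)^{-1}H=D-D(D+H)^{-1}D.
\end{align*}
In the chart $\AA_c$, it follows that
\[
\bar\psi^{i,j}=t^{E\setminus\set{i,j}}\cdot\psi(x)\cdot G_{ij}(x)=-\psi(c)\cdot\adj(D+H)_{ij},\qquad i\ne j.
\]
So $\bar\Delta_W$ contains every point of $\AA_c$ at which $D+H$ has corank at least $2$.

Over the field $\KK(\PP_F)=\KK(t_i\mid i\in F)$, the block $(D+H)_{F,F}$ is invertible.
Its Schur complement is $D_{T,T}+H'$, where
\[
H':=H_{T,T}-H_{T,F}\bigl((D+H)_{F,F}\bigr)^{-1}H_{F,T}.
\]
The entries of $H'-H_{T,T}$ have negative degree, so the off-diagonal entries of $H'$ are nonzero.
Set $t_e:=H'_{ef}H'_{eg}/H'_{fg}-H'_{ee}$, and define $t_f$ and $t_g$ symmetrically.
Then $D_{T,T}+H'$ has rank one.
This is a point of $\bar\Delta_W$ over the generic point of $\PP_F$, and $F$ is independent.

By Lemma~\ref{degen}.(b), general charts of $\bar\Delta_W$ degenerate to the Stanley--Reisner scheme of a skeleton of a simplex.
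The latter is Cohen--Macaulay of dimension $n-3$, and Lemma~\ref{sqfree} yields the second claim.
\end{proof}

For distinct $e,f,g\in E$, let $\phi^{e,f}_g$ be the irreducible factor of $\bar\psi^{e,f}$ which has degree one in $(x_g,y_g)$.
It is defined up to a nonzero scalar.

\begin{lem}[Components and triples]\label{triples}\
\begin{enumerate}[(a)]
\item For each triple $T$, exactly one irreducible component $Z_T$ of $\bar\Delta_W$ has $E\setminus T$ as a basis.
Every component is of this form and is multiplicity-free.
\item For $T=\set{e,f,g}$, the form $\phi_g^{e,f}$ vanishes on $Z_T$.
It is a multilinear form on the unique circuit of $Z_T$ in $E\setminus\set{e,f}$.
\item Each component $Z$ is defined as a scheme by the $\phi_g^{e,f}$ with $Z_{\set{e,f,g}}=Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Proposition~\ref{compact}, every component has dimension $n-3$, so its bases are complements of triples.
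The claims follow from Lemma~\ref{degen}.(a).

(b) The form $\bar\psi^{e,f}$ vanishes on $Z_T$.
Its other irreducible factors do not, since they are forms on subsets of the basis $E\setminus T$.
For dimension reasons, the image of $Z_T$ in $\PP_{E\setminus\set{e,f}}$ is then the hypersurface $V(\phi_g^{e,f})$.
The only circuit of this hypersurface is the set of indices occurring in its equation.

(c) In a matroid, each circuit lies in the union of a basis and one further element.
So $Z$ is multilinear by (b), and Lemma~\ref{degen}.(b) applies.
\end{proof}

\subsection{Irreducible components}

\begin{prp}[Components and types]\label{class}
Two triples $T$ and $T'$ satisfy $Z_T=Z_{T'}$ if and only if they have the same type.
\end{prp}

\begin{proof}
First let $T=\set{e,f,g}$ and $T'=\set{e,f,h}$ be adjacent.
By basis exchange, $E\setminus T'$ is a basis of $Z_T$ exactly if $h$ lies in the circuit of $Z_T$ in $E\setminus\set{e,f}$.
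By Lemma~\ref{triples}.(b), this means that $g$ and $h$ occur in the same irreducible factor of $\bar\psi^{e,f}$.

Regard $\bar\psi^{e,f}$ as a bilinear form in $(x_g,y_g)$ and $(x_h,y_h)$ over the field of rational functions in the other variables.
By Gauss' lemma, the above condition says that this form is irreducible, that is, its determinant is nonzero.
Up to sign and dehomogenization, the determinant is the polynomial in Lemma~\ref{dodgson}.
This proves the claim for adjacent triples.

The triples of a fixed type are connected under adjacency.
So are the triples $T$ with fixed $Z_T$, since they are the complements of the bases of a matroid.
Both equivalence relations are thus generated by the same adjacent pairs.
\end{proof}

We may now write $Z_\tau$ for the component of type $\tau$.
Its circuits are the minimal sets which meet all triples of type $\tau$, namely
\begin{equation}\label{circuits}
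\begin{cases}
E\setminus(L\cup L')\text{ for branches $L\ne L'$ at $v$} & \text{if $\tau=v$ is rigid},\\
L_1,\ L_2,\ L_3 & \text{if }\tau=(v,\set{L_1,L_2,L_3}).
\end{cases}
\end{equation}
For a branch $L$ at a non-rigid node $v$, set
\[
\psi_{v,L}:=
\begin{cases}
\psi_{W\vert_L} & \text{if $v$ is a circuit},\\
\psi_{W/(E\setminus L)} & \text{if $v$ is a cocircuit}.
\end{cases}
\]
We homogenize it to a multilinear form $\bar\psi_{v,L}$ on $L$.
For $L=\set g$, this form is a multiple of $x_g$ in the first case and of $y_g$ in the second.

\begin{lem}[Factors at non-rigid nodes]\label{factors}
Let $e,f,g$ lie in three different branches at a non-rigid node $v$, and let $L$ be the branch of $g$.
Then $\phi_g^{e,f}=\bar\psi_{v,L}$ up to a scalar.
\end{lem}

\begin{proof}
Each branch $L'$ at $v$ has $\lambda(L')=1$.
So a basis of $\M$ meets it in $\rk L'$ or $\rk L'-1$ elements.
Call $L'$ \emph{full} for the basis in the first case.
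By \eqref{ranksum}, exactly $\rk\M_v$ branches are full.
This means all but one if $v$ is a circuit, and exactly one if $v$ is a cocircuit.

Let $U$ index a nonzero term of \eqref{CB}.
Then $U\cup\set e$ and $U\cup\set f$ are bases.
For the first one, the branch of $e$ is full and that of $f$ is not, and vice versa for the second.
Thus $L$ is full for both bases if $v$ is a circuit, and for neither if $v$ is a cocircuit.
Set $F:=L$ and $F:=E\setminus L$, respectively.
Then both bases meet $F$ in $\rk F$ elements.

After row operations, $A=\left(\begin{smallmatrix}A'&*\\0&A''\end{smallmatrix}\right)$, where the rows of $A'$ and $A''$ are bases of $W\vert_F$ and $W/F$.
Replacing $*$ by $0$ preserves the maximal minors with exactly $\rk F$ columns in $F$ and makes all others zero.
It therefore leaves \eqref{CB} unchanged, and we can compute $\psi^{e,f}$ for $W\vert_F\oplus W/F$ in place of $W$.
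There $Q$ is block diagonal, and $\psi^{e,f}$ is the product of $\psi_{v,L}$ and a polynomial in the variables outside $L$.

It follows that $\phi_g^{e,f}$ divides $\bar\psi_{v,L}$.
Both are multilinear forms on $L$ by Lemma~\ref{triples}.(b) and \eqref{circuits}.
\end{proof}

\begin{thm}[Prime decomposition]\label{primes}
Let $\M$ be connected of rank $r\ge2$.
Then $M_W$ is the irredundant intersection of the following prime ideals of height $3$:
\begin{enumerate}[(a)]
\item for each rigid node $v$, the ideal generated by all $\phi_g^{e,f}\vert_{y=1}$ with $e,f,g$ in three different branches at $v$;
\item for each circuit node $v$ and each set of three branches $L_1,L_2,L_3$ at $v$, the ideal $\ideal{\psi_{v,L_1},\psi_{v,L_2},\psi_{v,L_3}}$;
\item for each cocircuit node $v$ and each set of three branches $L_1,L_2,L_3$ at $v$ with all $\abs{L_i}\ge2$, the ideal $\ideal{\psi_{v,L_1},\psi_{v,L_2},\psi_{v,L_3}}$.
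\end{enumerate}
In particular, \eqref{count} is the number of irreducible components of $\Delta_W$.
\end{thm}

\begin{proof}
By Propositions~\ref{compact} and \ref{class} and Lemmas~\ref{triples}.(c) and \ref{factors}, it remains to decide which $Z_\tau$ miss $\KK^E$.
This happens exactly if $Z_\tau\subseteq V(y_g)$ for some $g$, that is, if $\set g$ is a circuit of $Z_\tau$ with form $y_g$.
For a rigid node, $m_v\ge4$ and the circuits in \eqref{circuits} have at least two elements.
For a non-rigid node, the condition means that $v$ is a cocircuit and some $L_i$ equals $\set g$.
\end{proof}

\subsection{Normality and integrality}\label{general}

We now allow $\M$ to be disconnected.
Let $W=\bigoplus_iW_i$ be the decomposition given by its connected components.
We omit factors which are affine spaces from the notation.
Then the irreducible components of $X_W$ are the $X_{W_i}$ with $W_i\ne0$.
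The scheme $\Delta_W$ is the union of the integral schemes $X_{W_i}\times X_{W_j}$, where $i<j$ and $W_i,W_j\ne0$, and of the $\Delta_{W_i}$, where $\dim W_i\ge2$ (see \cite[Prop.~3.8, Rem.~4.11, Thm.~4.16]{DSW21}).
The former have codimension $2$.
The latter have pure codimension $3$ and impose conditions on one summand only.
So the irreducible components of $\Delta_W$ are the $X_{W_i}\times X_{W_j}$ and the components of the $\Delta_{W_i}$.

\begin{thm}[Singularities of components]\label{rational}
For any configuration $W$, every irreducible component of $\Delta_W$ is a rational, normal and Cohen--Macaulay variety.
It has rational singularities if $\ch\KK=0$, and it is $F$-rational if $\ch\KK>0$.
\end{thm}

\begin{proof}
By Theorem~\ref{BL}, it suffices to see that its closure in $\PP_E$ is multiplicity-free.
This property is preserved by products.
It holds for the components of $\Delta_{W_i}$ by Lemma~\ref{triples}.(a).
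It holds for $X_{W_i}$ since $\psi_{W_i}$ is irreducible of degree at most one in each variable.
\end{proof}

\begin{cor}[Criterion for normality]\label{normal}
For $r\ge3$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\Delta_W$ is integral.
\item $\Delta_W$ is normal.
\item $\si\M$ is $3$-connected.
\end{enumerate}
\end{cor}

\begin{proof}
The scheme $\Delta_W$ is reduced and all of its components contain the origin.
So (a) and (b) are equivalent by Theorem~\ref{rational}.

To compare (a) and (c), we may delete all loops.
If $\M$ is disconnected, then it has at least three connected components or one of rank at least $2$.
In either case $\Delta_W$ is reducible, so both (a) and (c) fail.

Let $\M$ be connected.
Each node which is not a cocircuit contributes at least $1$ to \eqref{count}, and such a node exists since $r>1$.
If there is only one such node $v$, then all other nodes are cocircuits adjacent to $v$ alone.
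They contribute nothing to \eqref{count}, and $\si\M=\M_v$.
Since $r\ge3$, the label $\M_v$ is not a triangle, so \eqref{count} equals $1$ exactly if $v$ is rigid.
This shows that (a) implies (c).

Conversely, (c) presents $\M$ as a $2$-sum of $\si\M$ with one cocircuit for each nontrivial parallel class.
By uniqueness this is the tree of \S\ref{tree}, and \eqref{count} equals $1$.
\end{proof}

\begin{cor}[Characterization of $3$-connectedness]\label{conj}
Let $\abs E\ge5$.
Then $\M$ is $3$-connected if and only if both $\Delta_W$ and $\Delta_{W^\perp}$ are integral.
\end{cor}

\begin{proof}
Both conditions are invariant under duality, so we may assume that $r\ge3$.
In a $3$-connected matroid on at least $4$ elements, all circuits and cocircuits have size at least $3$.
In particular, its rank and corank are at least $2$.

If $\M$ is $3$-connected, then both schemes are integral by Corollary~\ref{normal}, together with the fact that $\Delta_{W^\perp}$ is a linear space if $\rk\M^\perp=2$.

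Conversely, let both schemes be integral.
Then $\si\M$ is $3$-connected and has corank at least $2$.
Suppose that $\M$ is not simple.
Then $\rk\M^\perp\ge3$, and $\si(\M^\perp)$ is $3$-connected by Corollary~\ref{normal}.
So all cocircuits of $\M^\perp$ have size at least $3$.
This means that $\M$ is simple, a contradiction.
\end{proof}

\begin{rmk}[Four elements]\label{small}
If $\abs E=4$ and $r=2$, then $\Delta_W$ and $\Delta_{W^\perp}$ are linear spaces.
The matroid of a triangle with one doubled edge is of this kind and is not $3$-connected.
So the hypothesis $\abs E\ge5$ is needed.
\end{rmk}

\subsection{Unions and intersections of components}

\begin{lem}[Unions of components]\label{unions}
Let $\M$ be connected of rank $r\ge2$, and let $\Theta\ne\emptyset$ be a set of types.
Then the reduced scheme $Z_\Theta:=\bigcup_{\tau\in\Theta}Z_\tau$ is multilinear.
\end{lem}

\begin{proof}
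Let $C$ be a circuit of $Z_\Theta$.
Since $\abs C\le n-2$, we can fix some $e\in E\setminus C$.
For each $\tau\in\Theta$, choose a circuit $C_\tau\subseteq C$ of $Z_\tau$, with multilinear form $\phi_\tau$.
By \eqref{circuits}, $C_\tau$ is a union of branches at the node of $\tau$, and it omits at least two branches.
Pick $f_\tau$ in an omitted branch which does not contain $e$.
Then $\phi_\tau$ divides $\bar\psi^{e,f_\tau}$, by Lemma~\ref{triples}.(b) for a rigid node and by Lemma~\ref{factors} otherwise.

Order $\Theta$ by weakly increasing distance of the nodes from $e$.
We claim that $\phi_\tau$ vanishes on $Z_{\tau'}$ if $\tau$ precedes $\tau'$ and there is some $g\in C_\tau\cap C_{\tau'}$.
The nodes $v$ of $\tau$ and $v'$ of $\tau'$ then both lie on the path from $e$ to $g$.

If $v=v'$, then this node is non-rigid and $C_\tau=C_{\tau'}$ is the branch of $g$.
By Lemma~\ref{factors}, $\phi_\tau$ and $\phi_{\tau'}$ are proportional.

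If $v\ne v'$, then all branches at $v'$ except that of $e$ lie in the branch of $g$ at $v$, and hence in $C_\tau$.
So $C_\tau\cup\set e$ contains a triple of type $\tau'$.
The quotient $\bar\psi^{e,f_\tau}/\phi_\tau$ is a form on a set disjoint from this triple, so it does not vanish on $Z_{\tau'}$.
Since $\bar\psi^{e,f_\tau}$ does, the claim follows.

Now run through $\Theta$ and select $\tau$ whenever $C_\tau$ is disjoint from the circuits selected before.
The product of the selected $\phi_\tau$ is a multilinear form on a subset of $C$.
It vanishes on $Z_\Theta$ by the claim, and the subset equals $C$ by minimality.
\end{proof}

\begin{thm}[Reducedness of intersections]\label{lattice}
Let $W$ be any configuration.
Every scheme obtained from the irreducible components of $X_W$ and $\Delta_W$ by scheme-theoretic unions and intersections is reduced.
It is Du Bois if $\ch\KK=0$ and $F$-injective if $\ch\KK>0$.
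\end{thm}

\begin{proof}
It suffices to prove this for the closures of the components in a general chart $\AA_c$.
We construct a $\KK$-basis $(b_\mu)$ of $\KK[t]$, indexed by the monomials $\mu$, with $\tp(b_\mu)=\mu$.
Call an ideal $I$ \emph{adapted} if it is spanned by $\set{b_\mu\mid\mu\in I_0}$ for a square-free monomial ideal $I_0$.
In this case $\tp(I)=I_0$.
Sums and intersections of adapted ideals are adapted.
By Lemma~\ref{sqfree}, it is therefore enough to make the ideals of all components adapted.

Suppose first that $\M$ is connected of positive rank.
Let $\bar\psi$ be the equation of the closure of $X_W$, scaled such that $\tp(\bar\psi)=t^E$.
Let $I_\tau\ni\bar\psi$ be the ideals of the components of $\Delta_W$.
There are none if $r=1$.
A set is dependent for $Z_\Theta$ exactly if it is dependent for all $Z_\tau$ with $\tau\in\Theta$.
So Lemmas~\ref{degen}.(b) and \ref{unions} show that each $\tp(I_\tau)$ is a square-free monomial ideal and that
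\begin{equation}\label{topcap}
\tp\Bigl(\bigcap_{\tau\in\Theta}I_\tau\Bigr)=\bigcap_{\tau\in\Theta}\tp(I_\tau)\quad\text{for all }\Theta.
\end{equation}
If $t^E$ divides $\mu$, set $b_\mu:=\bar\psi\cdot\mu/t^E$.
Otherwise, use \eqref{topcap} to choose $b_\mu$ in the intersection of those $I_\tau$ for which $\mu\in\tp(I_\tau)$.
Each of the ideals $I=\ideal{\bar\psi}$ and $I=I_\tau$ then contains all $b_\mu$ with $\mu\in\tp(I)$.
By induction on the degree, these elements span $I$.

In general, take products of the bases constructed for the connected components of $\M$, using the monomial basis for loops.
By the description of components in \S\ref{general}, all their ideals are adapted.
\end{proof}

\begin{rmk}[Arbitrary fields]\label{fields}
Let $W$ be defined over a subfield $\KK_0$ with algebraic closure $\KK$.
The factors of a multilinear form involve disjoint sets of variables.
Up to scalars, they are therefore coefficients of the form with respect to the other variables.
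So all $\phi_g^{e,f}$, and hence all components of $\Delta_W$, are defined over $\KK_0$, as are their birational projections.
The components over $\KK_0$ are thus geometrically integral and rational, with the same equations.
Reducedness, normality, Cohen--Macaulayness, $F$-injectivity and $F$-rationality descend from $\KK$ to $\KK_0$.
Rational and Du Bois singularities are tested over $\KK$.
This proves the Main Theorem over $\KK_0$.
\end{rmk}

\subsection{The canonical class}

In this subsection, we find an obstruction to any strengthening of Theorem~\ref{rational} to log terminal or $F$-regular singularities.

\begin{prp}[Log discrepancy at the origin]\label{canonical}
Let $\M$ be $3$-connected of rank $r\ge3$.
Then twice the canonical class of $\Delta_W$ is trivial.
The exceptional divisor of the blow-up of the origin has log discrepancy $n-3r/2$.
If $2n<3r$, then $\Delta_W$ is not log canonical, and it is not $F$-pure if $\ch\KK>0$.
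\end{prp}

\begin{proof}
Fix a triple $T=\set{e,f,g}$.
The projection $\Delta_W\to\KK^{E\setminus T}$ is birational, so $\eta:=\bigwedge_{i\notin T}dx_i$ is a nonzero rational top form on $\Delta_W$.
We claim that
\[
\theta:=\frac{\eta^{\otimes2}}{\partial_e\psi^{f,g}\cdot\partial_f\psi^{e,g}\cdot\partial_g\psi^{e,f}}
\]
generates the square of the dualizing sheaf on $\Delta_W\setminus\Delta_W^3$.

Let $\mathcal O$ be the local ring of $\KK^E$ at a closed point where $Q$ has corank $2$.
Choose a basis $w^1,\dots,w^r$ of $W\otimes\mathcal O$ in which $Q$ is the orthogonal sum of a $2\times2$ block $(q_{ij})$ and an invertible block.
Then $q_{11},q_{12},q_{22}$ is a regular sequence generating $M_W\mathcal O$.
Modulo $M_W$, the vectors $w^1,w^2$ lie in the kernel of $Q$, and hence
\[
\partial_hq_{ij}\equiv w^i_hw^j_h,\qquad h\in E.
\]
Set $p_{ef}:=w^1_ew^2_f-w^1_fw^2_e$.
By the Vandermonde formula, the Jacobian determinant of the $q_{ij}$ with respect to $x_e,x_f,x_g$ is $\pm p_{ef}p_{eg}p_{fg}$ on $\Delta_W$.
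It is nonzero because the projection is birational.
By adjunction, $\eta/(p_{ef}p_{eg}p_{fg})$ is a local generator of the dualizing sheaf.

On the other hand, \eqref{deriv} shows that
\[
\partial_g\psi^{e,f}=\pm\det\begin{pmatrix}Q&A_{\set{f,g}}\\A_{\set{e,g}}^t&0\end{pmatrix}.
\]
Pass to the basis $w^1,\dots,w^r$ and expand along the first two rows and columns.
Modulo $M_W$, the result is a unit times $p_{eg}p_{fg}$.
The denominator of $\theta$ is thus a unit times $(p_{ef}p_{eg}p_{fg})^2$, which proves the claim.

By Theorem~\ref{codim}, $\Delta_W^3$ has codimension at least $2$ in the normal variety $\Delta_W$.
So $\theta$ trivializes twice the canonical class.
It is homogeneous of degree $2(n-3)-3(r-2)=2n-3r$.
Its order along the exceptional divisor is therefore $2n-3r-2$, which gives the log discrepancy.
Finally, normal $\mathbb Q$-Gorenstein $F$-pure varieties are log canonical (see \cite[Thm.~3.3]{HW02}).
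\end{proof}

\section{Examples}

In this section, we work out one prime decomposition and show the limits of the Main Theorem.

\begin{exa}[Theta graphs]
Consider the graph made of $m\ge3$ internally disjoint paths of lengths $\ell_1,\dots,\ell_m\ge2$ with common end points.
Its tree has one cocircuit node, adjacent to $m$ circuit nodes of sizes $\ell_i+1$.
The singular locus of its Kirchhoff hypersurface thus has
\[
\binom m3+\sum_{i=1}^m\binom{\ell_i+1}3
\]
components, all of them complete intersections.
For $m=3$ and all $\ell_i=2$, Theorem~\ref{primes} gives $\ideal{x_1+x_2,x_3+x_4,x_5+x_6}$ and three ideals of the shape $\ideal{x_1,x_2,\psi_{W\vert_{\set{3,4,5,6}}}}$.
This agrees with the computation for the prism matroid in \cite[Ex.~5.1]{DSW21}.
\end{exa}

\begin{exa}[Sharpness of the codimension bound]\label{sharp}
Let $k,s\ge2$, set $n:=\min\set{2k-1,k+s-1}$, and let $W$ realize the uniform matroid $\U_{k,n}$.
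Here $\lambda(S)=\min\set{\abs S,n-\abs S,n-k}$.
Either $n-k=s-1$, or $n-k=\lfloor n/2\rfloor$.
In both cases $\U_{k,n}$ is $s$-connected.
Since $\Delta_W^k$ contains the origin, its codimension is at most $n$.
So equality holds in Theorem~\ref{codim}.
\end{exa}

\begin{exa}[Failure of log canonicity]\label{notlc}
The dual matroid of the complete graph on $m\ge4$ vertices is $3$-connected and realizable over every field.
It has $n=\binom m2$ and $r=n-m+1$, so that
\[
2n-3r=(m-1)(6-m)/2.
\]
For $m\ge7$, the singular locus of the Symanzik hypersurface therefore has rational or $F$-rational singularities, but it is neither log canonical nor $F$-pure (see Proposition~\ref{canonical}).
The same holds for all realizations of $\U_{n-2,n}$ with $n\ge7$.
\end{exa}

\begin{exa}[Third degeneracy schemes]\label{third}
The matroids $\U_{4,7}$ and $\U_{4,8}$ are $s$-connected for all $s$.
A realization is given by points $P_e\in\PP^3$, no four of which are coplanar.
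Suppose that they impose independent conditions on quadrics.
Then $x\mapsto Q_W(x)$ embeds $\KK^E$ into the space of symmetric $4\times4$ matrices, where the $2$-minors define the cone over the Veronese variety.
The projectivization of $\Delta_W^3$ is thus isomorphic to the base scheme of the quadrics through the $P_e$.

Let $C\subseteq\PP^3$ be a smooth elliptic quartic curve, an intersection of two quadrics.
For eight general points of $C$, the base scheme is $C$.
Then $\Delta_W^3$ is a cone over an elliptic curve.
It is not a rational variety and does not have rational singularities.

Now take $P_1,\dots,P_6\in C$ general, and choose $P_7$ such that a quadric cuts out the divisor $2P_1+P_2+\dots+P_7$ on $C$.
These points realize $\U_{4,7}$ and impose independent conditions by the Riemann--Roch theorem.
The base scheme is this divisor.
So $\Delta_W^3$ has the expected codimension $6$ but is not generically reduced.
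\end{exa}

\end{document}
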